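# The tree cover conjecture fails by an unbounded factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barioli, Fallat, Mitchell and Narayan conjectured in 2011 that the tree cover number $T(G)$ of a graph is at most its maximum positive semidefinite nullity $M_+(G)$. We disprove this with a planar graph on 11 vertices. No constant factor repairs the conjecture: there are connected $n$-vertex graphs with $T(G)=\Omega(n)$ and $M_+(G)=O(n/\log n)$. However, $T(G)$ is bounded by a polynomial in $M_+(G)$. Our main tool is a rank bound which also gives $M_+(G)\le n/\lfloor g/2\rfloor$ for connected graphs of girth $g$. This proves Deaett's girth conjecture for every even girth.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. We write $\alpha$ for the independence number and $\operatorname{tw}$ for treewidth.

A *tree cover* of $G$ is a partition of $V(G)$ into sets that each induce a tree. The *tree cover number* $T(G)$ is the least number of parts in a tree cover.

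Let $\mathcal S_+(G)$ be the set of positive semidefinite matrices $A$, indexed by $V(G)$, such that for $u\ne v$ we have $A_{uv}\ne0$ exactly when $uv\in E(G)$. Let $M_+(G)$ be the largest nullity of a matrix in $\mathcal S_+(G)$. Both real symmetric and complex Hermitian matrices are used in the literature. Our results hold under either convention.

### Previous results

**Tree cover conjecture** (Barioli, Fallat, Mitchell and Narayan [2]). *Every graph satisfies $T(G)\le M_+(G)$.*

Equality holds for outerplanar graphs [2] and, more generally, for graphs of treewidth at most 2 [9]. The conjecture was studied further in [4] and, as recently as 2025, by Bozeman [3]. She verified it for several classes, including:

- graphs with $T(G)\le3$;
- line graphs of sufficiently dense graphs;
- graphs obtained by building a new triangle on every edge of a connected graph.

The weaker inequality $T(G)\le Z_+(G)$ is known [9], where $Z_+(G)\ge M_+(G)$ is the positive semidefinite zero forcing number. Mojallal [13] recently refuted a different proposed lower bound, the fractional zero forcing number, for the maximum nullity of general symmetric matrices.

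Our proof also involves a second problem. Using Rosenfeld's theorem on almost orthogonal vectors [14], Deaett [7] proved that $M_+(G)\le n/2$ for connected triangle-free graphs on $n\ge2$ vertices. He proposed the following extension (see also [8]), which we state in terms of nullity.

**Girth conjecture** (Deaett [7]). *If $k\ge 4$ and $G$ is a connected $n$-vertex graph of finite girth at least $k$, then $M_+(G)\le 2n/k$.*

Deaett's theorem is the case $k=4$. We know of no other case previously proved, and of no previous general bound $M_+(G)\le\varepsilon_k n$ with $\varepsilon_k\to0$.

### New results

**Theorem 1.** *For every $t\ge1$ there is a connected planar graph $G$ of treewidth 3 on $10t+1$ vertices with $T(G)\ge3t+1$ and $M_+(G)\le2t+1$.*

So the tree cover conjecture is false, at the smallest treewidth allowed by [9]. Our main result rules out every linear version of it.

**Theorem 2.** *For infinitely many $n$ there is a connected $n$-vertex graph $G$ with*
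$$T(G)\ge \frac n{80}\qquad\text{and}\qquad M_+(G)\le\frac{50\,n}{\log n}.$$

In particular, $Z_+(G)/M_+(G)$ is also unbounded. The rank bound behind Theorem 2 gives the next result as well.

**Theorem 3.** *A connected $n$-vertex graph of finite girth $g\ge4$ satisfies $M_+(G)\le n/\lfloor g/2\rfloor$. Hence the girth conjecture holds for every even $k$.*

Even cycles, which have $M_+=2$, attain this bound. The floor cannot be dropped. The Hoffman–Singleton graph [11] has 50 vertices, girth 5, and least adjacency eigenvalue $-3$ with multiplicity 21. Adding $3I$ to its adjacency matrix gives $M_+\ge21>20$, so the girth conjecture fails for $k=5$.

Finally, a polynomial version of the tree cover conjecture is true. Put
$$f(k)=\sup\{T(G):M_+(G)\le k\}.$$

**Theorem 4.** *Every graph satisfies $T(G)\le(\operatorname{tw}(G)+1)\,M_+(G)$. Moreover, $f(k)$ is finite, and as $k\to\infty$,*
$$\left(\tfrac1{100}-o(1)\right)k\log k\;\le\; f(k)\;\le\; k^{10}(\log k)^{O(1)}.$$

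### The approach

Our starting point is the work of Huber, Moulton and Scholz [12] on forest-based phylogenetic networks. Such a network consists of a spanning forest and further arcs, each of which must join two different trees. In [12, Section 7] they record pairs that cannot share a tree as edges of an auxiliary graph. Finding a suitable forest then becomes a colouring problem, and for two trees the obstructions are odd cycles.

A tree cover is the undirected version of such a forest, with no condition on the leaves. Our construction resembles their reduction in reverse. We choose the graph of conflicts first, and build $G$ around it. Tree covers of $G$ are then constrained by independent sets of the conflict graph, while matrices in $\mathcal S_+(G)$ are constrained by its orthogonal representations. These constraints already differ for a 5-cycle.

### Conventions

We write $A[S]$ for the principal submatrix indexed by $S$. A matrix $A$ is *supported on* a graph $H$ if $A_{uv}=0$ for all distinct nonadjacent $u,v$. Entries on edges may also vanish.

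If $A$ is positive semidefinite, then $x^*Ax=0$ implies $Ax=0$. This has two consequences.

**(P1)** A null vector of $A[S]$, extended by zeros, is a null vector of $A$.

**(P2)** If $A$ is supported on $H$ and $x$ is a nonzero null vector with minimal support $S$, then $H[S]$ is connected. Otherwise $A[S]$ would be block diagonal, and (P1) would apply to the restriction of $x$ to one block.

## 2. Prescribing the conflicts

Let $\Phi$ be a graph, whose vertices we call *cells*. Let $\mathcal L$ be a family of nonempty sets of cells, which we call *lines*. Form $G(\Phi,\mathcal L)$ from $\Phi$, keeping all its edges, by adding:

- for each edge $cc'$ of $\Phi$, a new vertex adjacent exactly to $c$ and $c'$, called an *ear*;
- for each line $L$, a new vertex $h_L$ adjacent exactly to the cells of $L$, called a *hub*.

This graph has $|V(\Phi)|+|E(\Phi)|+|\mathcal L|$ vertices.

**Lemma 5.** *For $G=G(\Phi,\mathcal L)$,*
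$$T(G)\ge |V(\Phi)|+|\mathcal L|-\sum_{L\in\mathcal L}\alpha(\Phi[L]).$$

*Proof.* Let $F$ be the set of edges of the trees in a minimum tree cover, so that $|F|=|V(G)|-T(G)$. Since the trees are induced, $F$ contains at most one edge of any triangle.

Every edge not incident with a hub lies in a triangle formed by an ear and its two neighbours. So $F$ contains at most $|E(\Phi)|$ such edges. For each line $L$, the set $\{c\in L:h_Lc\in F\}$ is independent in $\Phi$. Hence
$$|F|\le|E(\Phi)|+\sum_L\alpha(\Phi[L]),$$
which gives the claim. ∎

**Lemma 6.** *Let $A\in\mathcal S_+(G(\Phi,\mathcal L))$. There are vectors $a_c$ for the cells and $b_L$ for the lines, in one inner product space, such that:*

1. *$a_c\perp a_{c'}$ whenever $c,c'$ are distinct and nonadjacent in $\Phi$;*
2. *$\langle a_c,b_L\rangle\ne0$ if and only if $c\in L$;*
3. *$\operatorname{null}A\le|V(\Phi)|+|\mathcal L|-\dim\operatorname{span}\{a_c:c\in V(\Phi)\}$.*

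*Proof.* Write $A$ as the Gram matrix of vectors $z_v$. The ears are pairwise nonadjacent and none is isolated, so their vectors are nonzero and pairwise orthogonal. Let $z'_v$ be the projection of $z_v$ onto the orthogonal complement of the span of the ear vectors. Then
$$\langle z'_u,z'_v\rangle=\langle z_u,z_v\rangle-\sum_{e\text{ an ear}}\frac{\langle z_u,z_e\rangle\langle z_e,z_v\rangle}{\|z_e\|^2}.$$
For distinct non-ear vertices $u,v$, the sum vanishes unless they are adjacent cells. So $a_c=z'_c$ and $b_L=z'_{h_L}$ satisfy 1 and 2. Also $\operatorname{rank}A\ge|E(\Phi)|+\dim\operatorname{span}\{a_c\}$, which gives 3. ∎

**Proof of Theorem 1.** Let $\Phi$ be a disjoint union of $t$ five-cycles, and take the single line $V(\Phi)$. Then $G=G(\Phi,\mathcal L)$ consists of $t$ wheels with a common hub and an ear on every rim edge. It is connected and planar, has treewidth 3, and has $10t+1$ vertices. Lemma 5 gives
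$$T(G)\ge5t+1-2t=3t+1.$$

Apply Lemma 6 to any $A\in\mathcal S_+(G)$. By part 2, every $a_c$ is nonzero. By part 1, the vectors $a_0,\dots,a_4$ around one five-cycle satisfy
$$a_0\perp a_2,\quad a_2\perp a_4,\quad a_4\perp a_1,\quad a_1\perp a_3,\quad a_3\perp a_0.$$
If they spanned at most two dimensions, the first four relations would make $a_0,a_4,a_3$ parallel, contradicting the fifth. So they span at least three dimensions.

Vectors from different cycles are orthogonal. Part 3 therefore gives $\operatorname{null}A\le5t+1-3t=2t+1$. ∎

## 3. A rank bound for large girth

The case $r=2$ of the next theorem is Rosenfeld's theorem [14]. Bounding rank through the trace of a square is a standard method; see [1]. We apply it to a matrix built from walks that are truncated by the number of distinct vertices they visit. This requires no assumption on vertex degrees or on the sizes of the entries.

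**Theorem 7.** *Let $r\ge2$ be an integer, and let $H$ be an $n$-vertex graph with no cycle of length less than $2r$. Let $A$ be a Hermitian positive semidefinite matrix supported on $H$. If every nonzero null vector of $A$ has at least $r$ nonzero entries, then $\operatorname{null}A\le n/r$.*

*Proof.* By (P1), all principal submatrices of order at most $r-1$ are positive definite. In particular, the diagonal of $A$ is positive. After a positive diagonal congruence we may write $A=I-B$, where $B$ is Hermitian with zero diagonal. Let $|B|$ denote the entrywise absolute value of $B$.

Suppose $S$ induces a tree in $H$. Choosing phases successively from a root shows that $B[S]$ is conjugate to $|B|[S]$ by a diagonal unitary matrix. The spectral radius $\rho$ of the nonnegative symmetric matrix $|B|[S]$ is its largest eigenvalue. Therefore
$$\rho(|B|[S])\le1,\quad\text{with strict inequality if }|S|\le r-1.\tag{1}$$

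**Step 1: an identity for walks.** A walk $\gamma=(v_0,\dots,v_\ell)$ in $H$, with $\ell\ge0$, has *weight*
$$w(\gamma)=\prod_{i=1}^\ell B_{v_{i-1}v_i}.$$
Its *size* is the number of distinct vertices it visits.

For $1\le j\le r-1$, let $K_j(u,v)$ be the total weight of all walks from $u$ to $v$ of size at most $j$. Each such walk lies in one of finitely many induced trees with at most $r-1$ vertices. So the sum converges absolutely by (1). Reversing walks shows that $K_j$ is Hermitian.

For $0\le j\le r-1$, let $Q_j(u,v)$ be the total weight of the walks from $u$ to $v$ that have size $j+1$ and visit $v$ only at the end. Thus $Q_0=I$. For $j\ge1$, these walks are one-step extensions of walks of size $j$, so this sum also converges absolutely.

The entry $(K_jB)(u,v)$ sums the weights of the walks from $u$ to $v$ of positive length that have size at most $j$ once their last step is removed. Such a walk either has size at most $j$ itself, or is counted by $Q_j(u,v)$. Hence
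$$K_jB=(K_j-I)+Q_j,\qquad\text{that is,}\qquad Q_j=I-K_jA.$$
With $K=K_1+\dots+K_{r-1}$, we obtain
$$N:=Q_0+Q_1+\dots+Q_{r-1}=rI-KA.$$

The matrix $KA$ has the same characteristic polynomial as the Hermitian matrix $A^{1/2}KA^{1/2}$. So all eigenvalues of $N$ are real. Since $Nx=rx$ for every $x\in\ker A$,
$$r^2\operatorname{null}A\le\operatorname{tr}(N^2).\tag{2}$$

**Step 2: bounding the trace.** Fix a vertex $u$, and let $S$ be the set of vertices at distance at most $r-1$ from $u$. Then $S$ induces a tree, since an edge outside a breadth-first search tree would close a cycle of length at most $2r-1$.

Every walk counted by $N(u,v)$ or $N(v,u)$ visits $u$ and has size at most $r$. It therefore stays in $S$.

By (1) and the Perron–Frobenius theorem, applied to each irreducible block, there is a strictly positive vector $\varphi$ on $S$ with $|B|[S]\,\varphi\le\varphi$ entrywise. Define
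$$p(a,b)=|B_{ab}|\,\varphi_b/\varphi_a\qquad(a,b\in S).$$
The row sums of $p$ are at most 1, so $p$ defines a Markov chain on $S$ that may be killed at each step. Started at $a$, the chain initially follows a given walk $\gamma$ from $a$ to $b$ with probability $|w(\gamma)|\varphi_b/\varphi_a$. For a family of walks from $a$ in which no walk is an initial segment of another, these events are disjoint, so their probabilities sum to at most 1.

We apply this twice. The walks counted by $N(v,u)$ end at their first visit to $u$. Thus
$$|N(v,u)|\le\varphi_v/\varphi_u\qquad(v\in S).$$
For fixed $j$, the walks counted in row $u$ of $Q_j$ end at the moment their size first reaches $j+1$. Thus
$$\sum_{v\in S}|Q_j(u,v)|\,\varphi_v/\varphi_u\le1.$$
Combining the two bounds,
$$|(N^2)(u,u)|\le\sum_{v\in S}|N(u,v)|\,|N(v,u)|\le\sum_{j=0}^{r-1}\sum_{v\in S}|Q_j(u,v)|\frac{\varphi_v}{\varphi_u}\le r.$$
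This holds for every $u$, so $\operatorname{tr}(N^2)\le rn$. The theorem follows from (2). ∎

**Proof of Theorem 3.** Put $r=\lfloor g/2\rfloor$, and let $A\in\mathcal S_+(G)$. Suppose some nonzero null vector has fewer than $r$ nonzero entries. Choose such a vector $x$ with minimal support $S$. By (P2), $G[S]$ is connected.

Since $G$ is connected and $|S|<n$, some vertex $y\notin S$ has a neighbour $v\in S$. A second neighbour of $y$ in $S$ would give a cycle of length at most $|S|+1<g$. Hence $(Ax)_y=A_{yv}x_v\ne0$, a contradiction. So Theorem 7 applies and gives $\operatorname{null}A\le n/r$. ∎

## 4. An unbounded ratio

Let $D$ be a large integer and put $r=\lfloor(\log D)/24\rfloor$. The cells are now the points of $\{1,\dots,D\}^2$, and $\mathcal L$ consists of the $D$ rows and the $D$ columns. We choose the conflict graph by Erdős's deletion method [10].

**Lemma 8.** *For all sufficiently large $D$, there is a graph $\Phi$ on the cells such that:*

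*(a) $|E(\Phi)|\le33D^2$;*

*(b) $\sum_{L\in\mathcal L}\alpha(\Phi[L])\le D^2/2+12D^{3/2}$;*

*(c) $\Phi$ has no cycle of length at most $2r$;*

*(d) every path of length at most $2r$ whose ends lie on a line $L$ is contained in $L$.*

*Proof.* Join each pair of cells on a common line independently with probability $32/D$. The number of edges is binomial with mean $32D(D-1)$. By Chebyshev's inequality it is at most $33D^2$ with probability $1-o(1)$.

Put $s=\lceil D/4\rceil$. The probability that some line contains an independent set of size $s$ is at most
$$2D\cdot2^D\exp\left(-\frac{32}D\binom s2\right)\le2D\cdot2^De^{4-D}=o(1).$$
So with probability $1-o(1)$, the independence numbers of the lines sum to at most $D^2/2$.

Call a cycle violating (c), or a path violating (d), *bad*. There are at most $D^2(2D)^{\ell-1}$ potential cycles of length $\ell$.

Next we count potential paths of length $\ell$ that have both ends in one row but leave that row. Choose the first vertex in $D^2$ ways. Choose which steps are horizontal and which are vertical in at most $2^\ell$ ways. At least one step is vertical. The last vertical step must return to the initial row, so its destination is determined by the earlier steps. Each other step has at most $D$ destinations. This gives at most $2^\ell D^{\ell+1}$ paths, and the same bound holds for columns.

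The expected number of bad cycles and paths is therefore at most
$$\sum_{\ell=1}^{2r}3\cdot2^\ell D^{\ell+1}(32/D)^\ell=3D\sum_{\ell=1}^{2r}64^\ell\le6D\cdot2^{12r}\le6D^{3/2}.$$
By Markov's inequality, with probability at least $1/2$ there are at most $12D^{3/2}$ of them.

Fix an outcome satisfying all three estimates, and delete one edge from each bad cycle or path. Each edge lies in exactly one line, so each deletion raises the sum in (b) by at most 1. The resulting graph satisfies (a)–(d). ∎

**Proof of Theorem 2.** Take $D$ large enough that Lemma 8 applies and $r\ge2$. Put $G_D=G(\Phi,\mathcal L)$. Every row hub shares a neighbour with every column hub, so $G_D$ is connected. By (a), its order $n$ satisfies $D^2\le n\le35D^2$. Lemma 5 and (b) give
$$T(G_D)\ge D^2/2-12D^{3/2}.\tag{3}$$

Let $A\in\mathcal S_+(G_D)$, and take the vectors $a_c,b_L$ of Lemma 6. The Gram matrix $A'$ of the vectors $a_c$ is positive semidefinite and supported on $\Phi$. We claim that every nonzero null vector of $A'$ has at least $r$ nonzero entries.

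Suppose not. Then there is a minimal linear dependence $\sum_{c\in S}x_ca_c=0$ with $1\le|S|<r$ and all $x_c\ne0$. By (P2) and (c), $\Phi[S]$ is a tree. Choose $v\in S$ with at most one neighbour in $S$. The row and column through $v$ meet only in $v$. So one of them, say $L$, contains no neighbour of $v$ in $S$.

If $L$ contained another cell $c\in S$, then the path from $v$ to $c$ in $\Phi[S]$ would leave $L$ at its first step, contrary to (d). Hence $S\cap L=\{v\}$. By Lemma 6(2),
$$0=\Big\langle\sum_{c\in S}x_ca_c,\;b_L\Big\rangle=\langle x_va_v,b_L\rangle\ne0.$$
This contradiction proves the claim.

By the claim and (c), Theorem 7 applies to $A'$ and gives $\operatorname{rank}A'\ge D^2-D^2/r$. Lemma 6(3) now yields
$$M_+(G_D)\le2D+\frac{D^2}r=(24+o(1))\frac{D^2}{\log D}.\tag{4}$$

Since $D^2\le n\le35D^2$, we have $\log n=(2+o(1))\log D$. So (3) and (4) give $T(G_D)\ge n/80$ and $M_+(G_D)\le50n/\log n$ for all large $D$. ∎

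## 5. A polynomial upper bound

A *connected fort* is a nonempty set $S\subseteq V(G)$ such that $G[S]$ is connected and no vertex outside $S$ has exactly one neighbour in $S$. Such sets are the obstructions to positive semidefinite zero forcing; see [15]. The next lemma is the known inequality $T\le Z_+$ in this language. We include its proof for completeness.

**Lemma 9.** *If $X\subseteq V(G)$ meets every connected fort, then $T(G)\le|X|$.*

*Proof.* We grow disjoint induced trees, starting from the single vertices of $X$. Let $U$ be the set of uncovered vertices. We maintain the following invariant: for each component $W$ of $G[U]$, each tree has at most one vertex with a neighbour in $W$.

Suppose $U\neq\emptyset$, and take a component $W$ of $G[U]$. It misses $X$, so it is not a connected fort. Hence some vertex $u\notin W$, necessarily covered, has exactly one neighbour $w\in W$. Add $w$ to the tree containing $u$.

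By the invariant, $u$ is the only neighbour of $w$ in that tree, so the tree remains induced. The only vertex of the enlarged tree that can have a neighbour in $W\setminus\{w\}$ is $w$. Also, $w$ has no neighbours in the other components of $G[U]$. So the invariant persists, and we can continue until $U$ is empty. ∎

**Lemma 10.** *If $S_1,\dots,S_m$ are disjoint connected forts with no edges between them, then $M_+(G)\ge m$.*

*Proof.* Let $R=V(G)\setminus\bigcup_i S_i$. Let $P$ be the direct sum of the Laplacian matrices of the graphs $G[S_i]$ and the identity matrix on $R$. Then $P$ is positive semidefinite, and its kernel is spanned by the indicator vectors of the $S_i$.

Choose a real symmetric matrix $Y$ that is nonzero exactly on the edges with at least one end in $R$, and satisfies
$$\sum_{v\in S_i}Y_{uv}=0\qquad(u\in R,\ 1\le i\le m).$$
This is possible because these equations involve disjoint sets of edges, and none involves exactly one edge.

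Then $Y$ vanishes on $\ker P$. Since $P$ is positive definite on $(\ker P)^\perp$, the matrix $\lambda P+Y$ is positive semidefinite for large $\lambda$. It lies in $\mathcal S_+(G)$ and has nullity at least $m$. ∎

**Proof of Theorem 4.**

*The treewidth bound.* We adapt the usual packing and covering argument for graphs of bounded treewidth. Let $v_1,\dots,v_n$ be a perfect elimination ordering of a chordal supergraph of $G$ with clique number $\operatorname{tw}(G)+1$. Let $W_i$ be the vertex set of the component of $G[\{v_1,\dots,v_i\}]$ containing $v_i$. Let $\partial W_i$ be the set of vertices outside $W_i$ that have a neighbour in $W_i$.

Each vertex of $\partial W_i$ comes after $v_i$, and is joined to $v_i$ by a path whose interior vertices come before $v_i$. Repeatedly shortcutting the earliest interior vertex shows that it is adjacent to $v_i$ in the chordal supergraph. Hence $|\partial W_i|\le\operatorname{tw}(G)$.

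Start with $X=\emptyset$ and process $i=1,\dots,n$. If some connected fort disjoint from $X$ has $v_i$ as its last vertex, select one such fort and add $\{v_i\}\cup\partial W_i$ to $X$.

The final set $X$ meets every connected fort. Indeed, a connected fort with last vertex $v_i$ either meets $X$ before step $i$, or causes $v_i$ to be added at that step.

A fort selected at step $i$ lies in $W_i$. A fort selected at a later step $j$ is connected, avoids $\partial W_i$, and contains $v_j\notin W_i$. It therefore avoids $W_i\cup\partial W_i$. So the selected forts are disjoint and have no edges between them. By Lemma 10 there are at most $M_+(G)$ of them, and Lemma 9 gives
$$T(G)\le|X|\le(\operatorname{tw}(G)+1)M_+(G).$$

*The upper bound on $f$.* Let $\Delta_s$ be the triangular grid. Its vertices are the pairs $(i,j)$ with $0\le j\le i<s$, and $(i,j)$ is joined to $(i,j+1)$, $(i+1,j)$ and $(i+1,j+1)$ whenever these exist. We use two published results.

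- Colin de Verdière [6] defined a minor-monotone parameter $\nu$ with $\nu(G)\le M_+(G)$ and $\nu(\Delta_s)=s$. It is the largest nullity of a real matrix in $\mathcal S_+(G)$ with the Strong Arnold Property.
- Chuzhoy and Tan [5] proved that a graph with no $q\times q$ grid minor has treewidth at most $q^9(\log q)^{O(1)}$.

The branch sets $\{(i,2j-i),(i,2j-i+1)\}$ show that $\Delta_s$ is a minor of a $2s\times2s$ square grid. So if $M_+(G)\le k$, then $G$ has no $(2k+2)\times(2k+2)$ grid minor. Hence $\operatorname{tw}(G)\le k^9(\log k)^{O(1)}$, and the treewidth bound gives $T(G)\le k^{10}(\log k)^{O(1)}$.

*The lower bound on $f$.* For large $k$, take $D=\lfloor\sqrt{k\log k/50}\rfloor$. Then $\log D\ge\frac12\log k$, so (4) gives $M_+(G_D)\le k$. By (3), $T(G_D)\ge(\frac1{100}-o(1))k\log k$. ∎

## 6. What remains open

We have not determined the order of growth of $f(k)$ between $k\log k$ and $k^{10+o(1)}$. Deaett's conjecture also remains open for odd $k\ge7$. In those cases Theorem 3 gives $2n/(k-1)$ in place of the conjectured $2n/k$.
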